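\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Sym}{\mathrm{Sym}^+}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dsr}{d_{\mathcal{SR}}}
\newcommand{\M}{\mathcal M}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Minimal smooth scaling-rotation curves in all dimensions:\\ closed forms, classification, and sharp bounds on non-uniqueness}
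\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scaling-rotation distance and minimal smooth scaling-rotation (MSSR) curves on $\Sym(p)$, the space of $p\times p$ symmetric positive-definite matrices. For $p=3$, Groisser, Jung and Schwartzman computed the distance in closed form, and classified the MSSR curves when an endpoint has a repeated eigenvalue. We find the exact range to which such results extend. For every $p$, the distance has a closed form on a pair of eigenvalue-multiplicity strata if and only if one endpoint has an eigenvalue of multiplicity at least $p-1$, or each endpoint has either $2$ or $p$ distinct eigenvalues. In all these cases we give the formula and all the MSSR curves. For $p=3$ we show that two matrices with simple spectra are joined by at most nine MSSR curves, that every number from one to nine occurs, and we identify all pairs with eight or nine. For large $p$, the corresponding largest finite number is $(p!)^{1+o(1)}$.
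\end{abstract}

\section{Introduction}

In diffusion-tensor imaging and related fields, a data point is a symmetric positive-definite matrix whose eigenvalues and eigenvectors have separate meanings. The scaling-rotation framework respects this separation: it joins two matrices by turning the eigenvectors and rescaling the eigenvalues at constant rates. Interpolation and averaging in this framework require knowing the length of the shortest such curves, and how many there are. This paper addresses both questions in arbitrary dimension.

\subsection{Background}

Scaling-rotation curves were introduced by Schwartzman \cite{Sch}, and the associated distance by Jung, Schwartzman and Groisser \cite{JSG}. Our starting point is the paper of Groisser, Jung and Schwartzman \cite{GJS}, which treats $p=2$ and $p=3$. For $p=3$ they use quaternions to obtain closed-form distances \cite[Theorem 5.4]{GJS} and to classify the minimal curves when one endpoint has a double eigenvalue \cite[Theorem 6.3]{GJS}. They leave aside the classification in the generic case, in which both endpoints have three distinct eigenvalues. For that case they give an example with nine minimal curves, the most they found \cite[Section 7.1]{GJS}.

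The companion paper \cite{GJS2} reduces the distance for general $p$ to finitely many continuous optimizations, and studies when one minimal pair of eigen-decompositions can give several curves. Later work on scaling-rotation means \cite{JRGS} relies on \cite{GJS} for explicit formulas. On the negative side, Wang and Lim \cite{WL} recently proved that geodesic distance on the Stiefel manifold of $m$-frames in $\R^p$, $2\le m\le p-2$, has no elementary formula. Theirs is the closest earlier result to our Section \ref{sec:closed}.

\subsection{The scaling-rotation framework}

Let $p\ge2$, fix a weight $k>0$, and let $\|\cdot\|$ be the Frobenius norm. An \emph{eigen-decomposition} of $X\in\Sym(p)$ is a pair $(U,D)\in SO(p)\times \mathrm{Diag}^+(p)$ with $X=UDU^T$. The space of such pairs carries a bi-invariant metric whose geodesic segments are
\[
t\mapsto (e^{tA}U,\,e^{tL}D),\qquad 0\le t\le1,\quad A\in\so(p),\quad L \text{ diagonal},
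\]
with squared length $\frac k2\|A\|^2+\|L\|^2$. The \emph{scaling-rotation distance} $\dsr(X,Y)$ is the least length of a geodesic from an eigen-decomposition of $X$ to one of $Y$. The image of a shortest such geodesic under $(U,D)\mapsto UDU^T$ is an \emph{MSSR curve} $[0,1]\to\Sym(p)$. The set of these curves, with the uniform topology, is denoted $\M(X,Y)$.

A \emph{stratum} of $\Sym(p)$ consists of the matrices whose eigenvalue multiplicities form a given partition of $p$. The \emph{top stratum} consists of those with $p$ distinct eigenvalues.

\subsection{Overview of main results}

In Section \ref{sec:gen} we identify $\M(X,Y)$ with a set of antisymmetric matrices. In Section \ref{sec:allp} we use this to extend the formulas and classification of \cite{GJS} to every $p$. Theorem \ref{thm:axial} treats $X$ with an eigenvalue of multiplicity $p-1$ and arbitrary $Y$. Theorem \ref{thm:two} treats $X$ and $Y$ with two distinct eigenvalues each, of any multiplicities. Proposition \ref{prop:top} treats $Y$ in the top stratum and $X$ with $2$ or $p$ distinct eigenvalues. Theorem \ref{thm:closed} then shows that, apart from the trivial case of a scalar endpoint, no other pair of strata has a closed-form distance.

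The last two sections concern
\[
N(p):=\text{the largest finite value of }|\M(X,Y)|\text{ for $X,Y$ in the top stratum}.
\]
It is known that $N(2)=3$ and $N(3)\ge9$ \cite{GJS}. Theorem \ref{thm:nine} completes the classification for $p=3$, proves $N(3)=9$, and finds all extremal pairs. Theorem \ref{thm:large} proves $N(p)=(p!)^{1+o(1)}$. We do not determine the exact value of $N(p)$ for $p\ge4$.

\section{Scaling-rotation curves and their generators}\label{sec:gen}

\begin{notation}\label{not}
We write $x=\log X$ and $y=\log Y$, and put $\Delta^2=\sum_i(x_i^\downarrow-y_i^\downarrow)^2$, where $x_i^\downarrow,y_i^\downarrow$ are the eigenvalues of $x,y$ in nonincreasing order. Orthogonal projection onto a subspace $E$ is $\Pi_E$, and $u\wedge v=vu^T-uv^T$. For $W\in O(p)$ with eigenvalues $e^{i\theta_j}$, $|\theta_j|\le\pi$, set
\[
c(W)=\tfrac12\textstyle\sum_j\theta_j^2 .
\]
\end{notation}

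The function $c$ is continuous, conjugation-invariant, and additive over direct sums. For $W\in SO(p)$ it is the squared distance from $I$ to $W$, that is, the minimum of $\frac12\|A\|^2$ over $A\in\so(p)$ with $e^A=W$. A minimizer, or \emph{shortest logarithm}, is $\pi$ times an arbitrary orthogonal complex structure on $\ker(W+I)$, and is the principal logarithm on the orthogonal complement. So $W$ has one, two, or infinitely many shortest logarithms.

\begin{defn}
For $A\in\so(p)$ let $y_A=e^{-A}ye^A$. Call $A$ \emph{admissible} if $y_A$ commutes with $x$, and in that case put
\[
\ell(A)^2=\tfrac k2\|A\|^2+\|x-y_A\|^2,\qquad
\chi_A(t)=e^{tA}\exp\big((1-t)x+ty_A\big)e^{-tA}.
\]
An admissible $A$ that minimizes $\ell$ is a \emph{minimal generator}.
\end{defn}

\begin{prop}\label{prop:gen}
Let $X,Y\in\Sym(p)$.
\begin{itemize}
\item[(i)] $\dsr(X,Y)$ is the minimum of $\ell(A)$ over admissible $A$.
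\item[(ii)] A minimal generator satisfies $\Pi_EA\Pi_E=0$ for every eigenspace $E$ of $X$ or of $Y$.
\item[(iii)] The map $A\mapsto\chi_A$ is a homeomorphism from the set of minimal generators onto $\M(X,Y)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) If $(e^{tA}U,e^{tL}D)$ joins eigen-decompositions of $X$ and $Y$, then $x=U(\log D)U^T$ and $y_A=U(\log D+L)U^T$. So $A$ is admissible, and the geodesic has length $\ell(A)$ and image $\chi_A$. Conversely, if $A$ is admissible, a common eigenbasis $U\in SO(p)$ of $x$ and $y_A$ gives such a geodesic.

(ii) Let $G_x,G_y\subset SO(p)$ be the centralizers of $x,y$. If $e^{A'}=h'e^Ah$ with $h\in G_x$ and $h'\in G_y$, then $y_{A'}=h^{-1}y_Ah$. Thus $A'$ is admissible and $\|x-y_{A'}\|=\|x-y_A\|$. Hence $t\mapsto e^{tA}$ is a shortest path from $I$ to each of the submanifolds $e^AG_x$ and $G_ye^A$, and meets both orthogonally. So $A$ is orthogonal to the Lie algebras of $G_x$ and $G_y$, which is the assertion.

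(iii) The map is continuous on a compact set, and is onto by the proof of (i). For injectivity, note that
\[
(\log\chi_A)'(0)=[A,x]+(y_A-x).
\]
Relative to the eigenspaces of $x$, the second term is block-diagonal. So $\chi_A$ determines the off-diagonal blocks of $[A,x]$, and hence those of $A$. The diagonal blocks of $A$ vanish by (ii).
\end{proof}

In particular, if $X$ or $Y$ is scalar, then $A=0$ is the only minimal generator and $\dsr(X,Y)=\|x-y\|$, as is known from \cite{JSG}.

\section{Scaling-rotation distances and MSSR curves in $\Sym(p)$}\label{sec:allp}

\subsection{The case in which $X$ has an eigenvalue of multiplicity $p-1$}

\begin{thm}\label{thm:axial}
Let $x=bI+\delta uu^T$ with $|u|=1$ and $\delta\ne0$. Let $y$ have distinct eigenvalues $\lambda_1,\dots,\lambda_r$ with eigenspaces $F_1,\dots,F_r$, and put $\theta_j=\arccos|\Pi_{F_j}u|$. Then
\begin{equation}\label{eq:axial}
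\dsr(X,Y)^2=\|y-bI\|^2+\delta^2+\min_j\{k\theta_j^2-2\delta(\lambda_j-b)\}.
\end{equation}
The minimal generators are the following, where $j$ runs over the minimizing indices:
\begin{itemize}
\item[(a)] if $\theta_j<\pi/2$, the generator of the plane rotation through angle $\theta_j$ that takes $u$ to $\Pi_{F_j}u/|\Pi_{F_j}u|$;
\item[(b)] if $\theta_j=\pi/2$, the matrices $\frac\pi2\,u\wedge v$, where $v$ is a unit vector in $F_j$.
\end{itemize}
Case (b) occurs for at most one minimizing index. Thus $\M(X,Y)$ consists of isolated points and at most one sphere, and if it is finite then $|\M(X,Y)|\le r+1$. This bound is attained for $Y$ in any stratum with a simple eigenvalue.
\end{thm}

\begin{proof}
By Proposition \ref{prop:gen}(ii), a minimal generator has the form $A=\theta\,u\wedge v$ with $\theta\ge0$ and $v$ a unit vector orthogonal to $u$. For such a matrix, $\frac12\|A\|^2=\theta^2$ and $e^Au=u\cos\theta+v\sin\theta$. It is admissible exactly when $e^Au$ lies in some $F_j$, and then
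\[
\|x-y_A\|^2=\|y-bI\|^2+\delta^2-2\delta(\lambda_j-b).
\]
The shortest great-circle arcs from $u$ to the unit sphere of $F_j$ have length $\theta_j$ and are those in (a) and (b). This proves \eqref{eq:axial} and the list.

Since the $\lambda_j$ are distinct, two minimizing indices cannot have the same $\theta_j$. For sharpness, let $\dim F_1=1$, choose $u\perp F_1$ so that the $\theta_j$ are distinct, and take $\lambda_j=k\theta_j^2/(2\delta)$. Then every index is minimizing.
\end{proof}

For $p=3$ this recovers the maximal finite counts $3$ and $4$, and the circle of curves, in \cite[Theorem 6.3]{GJS}.

\subsection{The case in which $X$ and $Y$ each have two distinct eigenvalues}

Write $x=bI+\delta\Pi_E$ and $y=b'I+\epsilon\Pi_F$ with $\delta,\epsilon>0$. Let $m=\dim E$, $n=\dim F$, $S=2\Pi_E-I$ and $T=2\Pi_F-I$. Let $\varphi_1,\dots,\varphi_{\min(m,n)}$ be the principal angles between $E$ and $F$, and let $s_\varphi$ be the number of them equal to $\varphi$.

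We use the classical normal form for two subspaces \cite{Hal}. The space $\R^p$ is the orthogonal sum of subspaces $H_\varphi$, $0\le\varphi\le\pi/2$, invariant under $S$ and $T$, on which $TS$ has eigenvalues $e^{\pm2i\varphi}$. For $0<\varphi<\pi/2$ we have $H_\varphi\cong\R^2\otimes\R^{s_\varphi}$, where $S,T$ act on $\R^2$ as reflections in lines at angle $\varphi$. So the $(S,T)$-invariant subspaces of $H_\varphi$ correspond to the subspaces of $\R^{s_\varphi}$. Finally,
\[
H_{\pi/2}=(E\cap F^\perp)\oplus(E^\perp\cap F),
\]
and the summands have dimensions $s_{\pi/2}$ and $s_{\pi/2}+|m-n|$ in some order.

\begin{thm}\label{thm:two}
In this setting,
\begin{equation}\label{eq:two}
\dsr(X,Y)^2=\Delta^2+\sum_{i}\min\Big\{k\varphi_i^2,\ k\big(\tfrac\pi2-\varphi_i\big)^2+2\delta\epsilon\Big\}.
\end{equation}
Put $\varphi_*=\frac\pi4+\frac{2\delta\epsilon}{k\pi}$. The minimal generators are exactly the matrices $A$ that preserve each $H_\varphi$, vanish on $H_0$, and have the following form.
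\begin{itemize}
\item[(a)] Let $0<\varphi<\pi/2$. On $H_\varphi$, $A=\frac12\log(TS)$ if $\varphi<\varphi_*$, and $A=\frac12\log(-TS)$ if $\varphi>\varphi_*$. If $\varphi=\varphi_*$, the first formula holds on an arbitrary $(S,T)$-invariant subspace, and the second on its orthogonal complement in $H_\varphi$.
\item[(b)] On $H_{\pi/2}$, $A=\frac\pi2(C-C^T)$, where $C$ is a partial isometry from $E\cap F^\perp$ to $E^\perp\cap F$. Its rank is $0$ if $\varphi_*<\pi/2$, arbitrary if $\varphi_*=\pi/2$, and $s_{\pi/2}$ if $\varphi_*>\pi/2$.
\end{itemize}
Thus, according as $\varphi_*$ is less than, equal to, or greater than $\pi/2$, the space $\M(X,Y)$ is the disjoint union of all Grassmannians of $\R^{s_{\varphi_*}}$, the space of all partial isometries in (b), or the Stiefel manifold of those of maximal rank. If it is finite, it has at most three elements.
\end{thm}

\begin{proof}
Let $A$ be admissible and anticommute with $S$ and $T$. By Proposition \ref{prop:gen}(ii), every minimal generator is of this kind. Then $T_A:=e^{-A}Te^A=Te^{2A}$ commutes with $S$, so
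\[
J:=ST_A=STe^{2A}
\]
is a symmetric involution. It commutes with $S$, $T_A$ and $A$, hence with $T$. Both $A$ and $J$ commute with $TS$, so they preserve each $H_\varphi$. Let $K=\ker(J+I)$. Since $\dim K=m+n-2\dim(E\cap e^{-A}F)$, expanding the square gives
\begin{equation}\label{eq:scal}
\|x-y_A\|^2=\Delta^2+\delta\epsilon\,(\dim K-|m-n|).
\end{equation}

Let $\varphi>0$. On $H_\varphi\cap K^\perp$ we have $e^{2A}=TS$, so the eigenvalues of $A$ have modulus at least $\varphi$. There $A$ is invertible and exchanges the two eigenspaces of $S$. So this space has dimension $2j_\varphi$ for an integer $0\le j_\varphi\le s_\varphi$. On $H_\varphi\cap K$ we have $e^{2A}=-TS$, so the eigenvalues of $A$ have modulus at least $\pi/2-\varphi$. Discarding the nonnegative contribution of $H_0$, we obtain from \eqref{eq:scal}
\[
\ell(A)^2\ge\Delta^2+\sum_{\varphi>0}\Big[j_\varphi\,k\varphi^2+(s_\varphi-j_\varphi)\Big(k\big(\tfrac\pi2-\varphi\big)^2+2\delta\epsilon\Big)\Big].
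\]
This is at least the right side of \eqref{eq:two}.

Equality with \eqref{eq:two} requires that $A=0$ on $H_0$, that all the eigenvalue bounds be equalities, that $j_\varphi=s_\varphi$ for $\varphi<\varphi_*$, and that $j_\varphi=0$ for $\varphi>\varphi_*$. For $\varphi<\pi/2$ this gives (a). On $H_{\pi/2}$ it gives $A=0$ on $K$ and $A^2=-\frac{\pi^2}4I$ on $K^\perp$. Together with $AS=-SA$, this is (b).

Conversely, each listed matrix anticommutes with $S$ and $T$, and makes $STe^{2A}$ a symmetric involution. It is therefore admissible, and it attains equality.
\end{proof}

\subsection{The case in which $Y$ lies in the top stratum}

Let $\tilde S_p^+$ be the group of signed-permutation matrices of determinant $1$. The underlying permutation $\tau$ of $P\in\tilde S_p^+$ is defined by $Pe_i=\pm e_{\tau(i)}$. Part (i) below reduces to the familiar shortest rotation between two subspaces (cf.\ \cite{DK}). The distance formula in part (ii) is already in \cite{GJS,GJS2}.

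\begin{prop}\label{prop:top}
Let $y=V\diag(y_1,\dots,y_p)V^T$, with $V\in SO(p)$ and the $y_i$ distinct.
\begin{itemize}
\item[(i)] If $x=bI+\delta\Pi_E$ with $\delta>0$ and $\dim E=m$, then
\[
\dsr(X,Y)^2=\min_F\Big\{k\sum_i\varphi_i(E,F)^2+\|y-bI-\delta\Pi_F\|^2\Big\},
\]
where $F$ runs over the spans of $m$ columns of $V$. The minimal generators are the matrices listed in Theorem \ref{thm:two}, with $\varphi_*$ replaced by $\infty$, for the minimizing $F$.
\item[(ii)] If $x=U\diag(x_1,\dots,x_p)U^T$, with $U\in SO(p)$ and the $x_i$ distinct, and $R=U^TV$, then
\begin{equation}\label{eq:top}
\dsr(X,Y)^2=\min_{P\in\tilde S_p^+}\Big\{k\,c(RP)+\sum_i(x_i-y_{\tau(i)})^2\Big\}.
\end{equation}
The minimal generators are the shortest logarithms of $VPU^T$ for the minimizing $P$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Admissibility means that $e^AE$ is one of the spaces $F$, and then $\|x-y_A\|=\|y-bI-\delta\Pi_F\|$. A minimal generator anticommutes with $S$, so $e^{2A}=e^ASe^{-A}S=TS$. The preceding argument with $K=0$ gives $\frac12\|A\|^2\ge\sum\varphi_i(E,F)^2$, with equality exactly for the listed matrices.

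(ii) Admissibility means that $e^AU=VP$ for some $P\in\tilde S_p^+$. The matrix $VPU^T$ is conjugate to $RP$.
\end{proof}

\section{The pairs of strata with a closed-form distance}\label{sec:closed}

\begin{defn}
The function $\dsr$ has a \emph{closed form} on a pair of strata if one fixed finite procedure computes it, for all $X$ and $Y$ in those strata, from their entries and real constants. The permitted steps are arithmetic operations, taking real roots of polynomials, $\exp$, $\log$, trigonometric functions and their inverses, and branching on signs.
\end{defn}

\begin{thm}\label{thm:closed}
For every $p\ge2$ and $k>0$, $\dsr$ has a closed form on a pair of strata if and only if
\begin{itemize}
\item[(i)] one of the two partitions of $p$ has a part of size at least $p-1$, or
\item[(ii)] each of the two partitions has either $2$ or $p$ parts.
\end{itemize}
In particular, $\dsr$ has a closed form on all pairs of strata if and only if $p\le3$.
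\end{thm}

Call an analytic function of $s$ \emph{Liouvillian} if, on some complex disc, it belongs to a finite tower of fields of meromorphic functions
\[
\C=K_0\subset K_1=\C(s)\subset K_2\subset\cdots,\qquad K_j=K_{j-1}(\xi_j),
\]
in which each $\xi_j$ is algebraic over $K_{j-1}$, or has $\xi_j'\in K_{j-1}$, or has $\xi_j'/\xi_j\in K_{j-1}$. After shrinking the domain, this class is closed under differentiation and under each permitted step. So a closed form, evaluated along a curve of matrices whose entries are trigonometric polynomials in $s$, is Liouvillian on some subinterval.

The following lemma is proved by the method of differentials and residues of Rosenlicht \cite{Ros} and Ax \cite{Ax}.

\begin{lemma}\label{lem:liou}
Let $0<\eta<\pi/2$, $a=\cos\eta$, $\alpha(t)=\arccos(a\cos t)$, and
\[
\Phi_\eta(s)=\min_{t\in\R}\{(s-t)^2+\alpha(t)^2\}.
\]
There is an interval about $0$ on which $\Phi_\eta$ is analytic, and on no subinterval of which it is Liouvillian.
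\end{lemma}

\begin{proof}
Since $\alpha(t)\ge\alpha(0)$, a minimizer has $|s-t|\le|s|$. It also satisfies
\begin{equation}\label{eq:crit}
s=t+g\alpha,\qquad g=\frac{d\alpha}{dt}=\frac{a\sin t}{\sin\alpha}.
\end{equation}
The function $t+g\alpha$ has derivative $1+\eta\cot\eta>0$ at $t=0$. So for small $s$ the minimizer is a nonconstant analytic function $t(s)$, and $\Phi_\eta'=2(s-t)$.

Suppose that $\Phi_\eta$ is Liouvillian on a subinterval. Then $t$, $\alpha$, $u=e^{it}$ and $v=e^{i\alpha}$, as functions of $s$, lie in one tower. They satisfy
\begin{equation}\label{eq:curve}
v+v^{-1}=a(u+u^{-1}),
\end{equation}
and $g$ is a nonconstant element of $\C(u,v)$. Let $j\ge1$ be least such that all four are algebraic over $K_j$. Put $K=K_{j-1}$, $\xi=\xi_j$ and $L=K_j(t,\alpha,u,v)$. By minimality $\xi$ is transcendental over $K$, so $L/K$ is a function field in one variable.

Let $\partial$ be the $K$-derivation of $L$ with $\partial\xi=1$ if $\xi'\in K$, and $\partial\xi=\xi$ otherwise. Its commutator with $d/ds$ is a derivation that vanishes on $K$ and on $\xi$, hence on $L$. Since $t'=u'/(iu)$ and $\alpha'=v'/(iv)$, it follows that
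\[
c_1=\partial t-\frac{\partial u}{iu},\qquad c_2=\partial\alpha-\frac{\partial v}{iv}
\]
have derivative zero, and so lie in $\C$. Choose $(b_1,b_2)\in\C^2\setminus\{0\}$ with $b_1c_1+b_2c_2=0$. In the one-dimensional space of differentials of $L/K$ we then have
\[
b_1\frac{du}u+b_2\frac{dv}v=i\,d(b_1t+b_2\alpha).
\]
Exact differentials have no residues, so $b_1\operatorname{ord}u+b_2\operatorname{ord}v=0$ at every place of $L/K$.

Assume that $u$ is transcendental over $K$. The discriminant $a^2(u+u^{-1})^2-4$ of \eqref{eq:curve} has simple zeros, so $v\mapsto v^{-1}$ is an automorphism of $K(u,v)$ over $K(u)$. At a zero of $u$, \eqref{eq:curve} forces $\operatorname{ord}v\ne0$. Applying the automorphism, and extending places to $L$, we find one zero of $u$ with $\operatorname{ord}v>0$ and another with $\operatorname{ord}v<0$. This forces $b_1=b_2=0$, which is false.

Hence $u$, $v$ and $g$ are algebraic over $K$. As $u$ is nonconstant, $K\ne\C$, so $s\in K$. Now $\partial t=c_1$ and $\partial\alpha=c_2$, and applying $\partial$ to \eqref{eq:crit} gives $c_1+c_2g=0$. Since $g$ is nonconstant, $c_1=c_2=0$. So $t$ and $\alpha$ are also algebraic over $K$, contradicting the choice of $j$.
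\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Eigenvalues, eigenvectors and principal angles can be computed by permitted steps. So sufficiency follows from Section \ref{sec:allp} and the scalar case.

Suppose that (i) and (ii) both fail. By symmetry we may assume that the matrices of the second stratum have at least three distinct eigenvalues, one of them repeated. In particular $p\ge4$. Those of the first stratum have either at least three distinct eigenvalues, or exactly two, both repeated. We can therefore choose diagonal matrices $x,y$ with the prescribed multiplicities such that $y_1=y_2$, the entries $y_1,y_3,y_4$ are distinct, and one of the following holds:
\[
\text{(I)}\quad x_3\ne x_4\ \text{ and }\ x_1,x_2\notin\{x_3,x_4\};\qquad\qquad
\text{(II)}\quad x_1=x_3\ne x_2=x_4 .
\]

\emph{Reduction to $SO(4)$.} Let $\mathcal Z=\{Q\in SO(p):[x,QyQ^T]=0\}$. Substituting $Q=e^{-A}R$ in Proposition \ref{prop:gen}(i) gives
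\[
\dsr(e^x,Re^yR^T)^2=\min_{Q\in\mathcal Z}\{k\dist(R,Q)^2+\|x-QyQ^T\|^2\}.
\]
Let $G_x^0,G_y^0$ be the identity components of the centralizers. For $Q\in\mathcal Z$, some element of $G_x^0$ diagonalizes $QyQ^T$. So $\mathcal Z$ is a finite union of compact orbits $G_x^0QG_y^0$, and $\|x-QyQ^T\|$ is constant on each. The orbit $\mathcal Z_0=G_x^0G_y^0$ is at positive distance from the others. Multiply $x$ and $y$ by a sufficiently small positive constant, which does not change $\mathcal Z$. Then for all $R$ near $I$,
\begin{equation}\label{eq:local}
\dsr(e^x,Re^yR^T)^2=k\dist(R,\mathcal Z_0)^2+\|x-y\|^2 .
\end{equation}

Let $\mathcal Z_0'\subset SO(4)\subset SO(p)$ be the corresponding orbit for the leading $4\times4$ blocks of $x$ and $y$, and let $R\in SO(4)$ be near $I$. Taking a nearest point of $\mathcal Z_0'$, we write $R=he^Bh'$ with $h\in G_x^0$, $h'\in G_y^0$, and $B\in\so(4)$ small and normal to $\mathcal Z_0'$ at $I$. Normality says that $B_{ij}=0$ whenever $x_i=x_j$ or $y_i=y_j$. So $B$ is also normal to $\mathcal Z_0$, and the tubular neighborhood theorem gives $\dist(R,\mathcal Z_0)=\dist(R,\mathcal Z_0')$.

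\emph{Computation in $SO(4)$.} Identify $e_1,\dots,e_4$ with the quaternions $1,\qi,\qj,\qk$, and let a pair $(q_1,q_2)$ of unit quaternions act by $v\mapsto q_1v\bar q_2$. Near the identity, squared distance in $SO(4)$ is twice squared distance in $S^3\times S^3$. Fix a small $\eta>0$ and let $R(s)=(e^{\qi s},e^{\qk\eta})$ for small $s$.

In case (I), $\mathcal Z_0'=\{(e^{\qi t},e^{-\qi t})\}$, so $\dist(R(s),\mathcal Z_0')^2=2\Phi_\eta(s)$.

In case (II), $\mathcal Z_0'=\{(e^{\qj\beta}e^{\qi t},e^{\qj\gamma}e^{-\qi t})\}$. For fixed small $t$, the least distance in the first factor is $|s-t|$. In the second factor it is the angle between $e^{\qk\eta}e^{\qi t}$ and the plane spanned by $1$ and $\qj$, namely
\[
\arccos\sqrt{\cos^2\eta\cos^2t+\sin^2\eta\sin^2t}=\tfrac12\arccos(\cos2\eta\cos2t).
\]
Hence $\dist(R(s),\mathcal Z_0')^2=\frac12\Phi_{2\eta}(2s)$.

In either case, \eqref{eq:local} and Lemma \ref{lem:liou} exclude a closed form.
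\end{proof}

\begin{remark}
In case (I) the local problem is that of geodesic distance on the Stiefel manifold $SO(4)/SO(2)$, so the obstruction is of the kind first established in \cite{WL}. What Theorem \ref{thm:closed} adds is the exact list of pairs of strata on which an obstruction occurs.
\end{remark}

\section{MSSR curves between top-stratum matrices in $\Sym(3)$}\label{sec:three}

\subsection{Explicit characterization and the sharp bound}

Use the notation of Proposition \ref{prop:top}(ii), with $x_1>x_2>x_3$ and $y_1>y_2>y_3$. Put $a_i=x_i-x_{i+1}$ and $b_i=y_i-y_{i+1}$. For $\tau\in S_3$ let
\[
\sigma_\tau=\sum_i(x_i-y_{\tau(i)})^2-\Delta^2 .
\]
These numbers are listed below, together with a \emph{level} for each permutation. Note that $\sigma_\tau$ increases strictly with the level.
\begin{center}
\begin{tabular}{c|cccccc}
$\tau$ & id & $(12)$ & $(23)$ & $(123)$ & $(132)$ & $(13)$\\ \hline
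level & 0 & 1 & 1 & 2 & 2 & 3\\
$\sigma_\tau/2$ & $0$ & $a_1b_1$ & $a_2b_2$ & $(a_1+a_2)b_1+a_2b_2$ & $a_1b_1+(a_1+a_2)b_2$ & $(a_1+a_2)(b_1+b_2)$
\end{tabular}
\end{center}

An element $P\in\tilde S_3^+$ over $\tau$ is given by $Pe_i=\epsilon_ie_{\tau(i)}$ with $\epsilon_1\epsilon_2\epsilon_3=\sgn\tau$. Writing $r_i=R_{i\tau(i)}$, we have $\tr(RP)=\sum\epsilon_ir_i$. Table \ref{tab:signs} gives the largest value $t_\tau$ of this trace, the signs that attain it, and the number $n_\tau$ of such sign choices. The least rotation angle of $RP$ over $\tau$ is then $\rho_\tau=\arccos\frac{t_\tau-1}2$. Call $\tau$ \emph{minimal} if it minimizes $k\rho_\tau^2+\sigma_\tau$.

\begin{table}[ht]
\centering
\caption{The optimal signs over a permutation $\tau$.}\label{tab:signs}
\small
\begin{tabular}{llp{4.6cm}p{2.9cm}}
Case & $t_\tau$ & Optimal signs & $n_\tau$\\ \hline
$\sgn(\tau)r_1r_2r_3>0$ & $\sum|r_i|$ & $\epsilon_i=\sgn r_i$ & $1$\\
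$\sgn(\tau)r_1r_2r_3<0$ & $\sum|r_i|-2\min|r_i|$ & $\epsilon_i=\sgn r_i$, except at one index minimizing $|r_i|$ & number of indices minimizing $|r_i|$\\
$z\ge1$ of the $r_i$ vanish & $\sum|r_i|$ & $\epsilon_i=\sgn r_i$ whenever $r_i\ne0$ & $2^{z-1}$\\ \hline
\end{tabular}
\end{table}

\begin{thm}\label{thm:nine}
Let $X$ and $Y$ lie in the top stratum of $\Sym(3)$.
\begin{itemize}
\item[(i)] $\dsr(X,Y)^2=\Delta^2+\min_\tau(k\rho_\tau^2+\sigma_\tau)$. The MSSR curves are the $\chi_A$ with $A=\log(VPU^T)$, where $P$ lies over a minimal $\tau$ and has optimal signs. They are pairwise distinct, so
\[
|\M(X,Y)|=\sum_{\tau\ \mathrm{minimal}}n_\tau .
\]
\item[(ii)] $|\M(X,Y)|\le9$. For every $k>0$, each of the values $1,\dots,9$ occurs.
\item[(iii)] $|\M(X,Y)|\ge8$ if and only if there is a $3$-cycle $\tau_0$ such that $Ue_i=\pm Ve_{\tau_0(i)}$ for all $i$, and
\[
\sigma_{(12)}=\sigma_{(23)}=\frac{7k\pi^2}{36},\qquad \sigma_{\tau_0}\ge\frac{4k\pi^2}{9}.
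\]
There are nine curves if the last inequality is an equality, and eight otherwise.
\end{itemize}
\end{thm}

The example of \cite[Section 7.1]{GJS} satisfies (iii) with equality. So it is extremal, and all extremal pairs share its structure. Combining Theorems \ref{thm:axial} and \ref{thm:nine} with the scalar case gives a statement with no hypothesis on the strata.

\begin{cor}
For all $X,Y\in\Sym(3)$, the space $\M(X,Y)$ is a set of at most nine points, a circle, or a circle together with one point.
\end{cor}

\subsection{Proof of Theorem \ref{thm:nine}}

Part (i) follows from Proposition \ref{prop:top}(ii) and Proposition \ref{prop:gen}(iii). The logarithms are unique because $t_\tau\ge0$ gives $\rho_\tau\le2\pi/3$. For (ii) and (iii) we first find which values the six numbers $n_\tau$ can take simultaneously.

\emph{The possible multiplicities.} As in \cite[Section 5.1]{GJS}, lift $\tilde S_3^+$ to a group $\widehat\Gamma$ of $48$ unit quaternions. The eight lifts over $\tau$ form a coset $B_\tau$ of $\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$.

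The even permutations correspond to $E_1=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ and to the sets $E_2,E_3$ of elements $\frac12(\pm1\pm\qi\pm\qj\pm\qk)$ with an even, respectively odd, number of minus signs. The odd permutations correspond to $O_1=\{(\pm1\pm\qi)/\sqrt2,\ (\pm\qj\pm\qk)/\sqrt2\}$ and to its images $O_2,O_3$ under cyclic permutation of $\qi,\qj,\qk$.

Let $q$ be a lift of $R^{-1}$. Then $\cos(\rho_\tau/2)$ is the maximum of $|\langle q,\zeta\rangle|$ over $\zeta\in B_\tau$. We denote this maximum by $\mu(B_\tau)$. The number of pairs $\pm\zeta$ attaining it is $n_\tau$.

For $\zeta\in\widehat\Gamma$, reflection in $\zeta^\perp$ is the map $v\mapsto-\zeta\bar v\zeta$. It permutes the three even cosets and permutes the three odd cosets. These reflections generate a finite group, the Weyl group of type $F_4$, which contains all permutations and sign changes of the four coordinates. Replace $q$ by a point of its orbit with largest first coordinate, with the other coordinates made nonnegative and sorted. Reflection in the hyperplane orthogonal to $\frac12(1,-1,-1,-1)$ cannot increase the first coordinate, so
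\begin{equation}\label{eq:chamber}
q_1\ge q_2\ge q_3\ge0,\qquad q_0\ge q_1+q_2+q_3 .
\end{equation}
After this replacement the $E_i$ represent the even permutations in some order, and the $O_i$ the odd permutations in some order.

By \eqref{eq:chamber}, the values of $|\langle q,\zeta\rangle|$ on each coset, in nonincreasing order, are
\begin{align*}
E_1&:\ (q_0,\ q_1,\ q_2,\ q_3),\\
E_2&:\ \tfrac12(q_0+q_1+q_2+q_3,\ \ q_0+q_1-q_2-q_3,\ \ q_0-q_1+q_2-q_3,\ \ q_0-q_1-q_2+q_3),\\
E_3&:\ \tfrac12(q_0+q_1+q_2-q_3,\ \ q_0+q_1-q_2+q_3,\ \ q_0-q_1+q_2+q_3,\ \ q_0-q_1-q_2-q_3),\\
O_i&:\ \tfrac1{\sqrt2}(q_0+q_i,\ \ q_0-q_i,\ \ q_j+q_l,\ \ q_j-q_l),\qquad \{i,j,l\}=\{1,2,3\},\ j<l .
\end{align*}
Counting the ties for first place gives Table \ref{tab:mult}, whose rows exhaust \eqref{eq:chamber}.

\begin{table}[ht]
\centering
\caption{The possible multiplicities $n_\tau$.}\label{tab:mult}
\begin{tabular}{clccc}
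Row & Condition & $E_1,E_2,E_3$ & $O_1,O_2,O_3$ & Total\\ \hline
1 & $q_2>q_3>0$ & $1,1,1$ & $1,1,1$ & 6\\
2 & $q_1>q_2=q_3>0$ & $1,1,2$ & $1,1,1$ & 7\\
3 & $q_1=q_2=q_3>0$ & $1,1,3$ & $1,1,1$ & 8\\
4 & $q_2>q_3=0,\ q_0>q_1+q_2$ & $1,1,1$ & $1,1,2$ & 7\\
5 & $q_2>q_3=0,\ q_0=q_1+q_2$ & $1,1,1$ & $1,1,3$ & 8\\
6 & $q_0>q_1>q_2=q_3=0$ & $1,2,2$ & $1,2,2$ & 10\\
7 & $q_0=q_1,\ q_2=q_3=0$ & $2,2,2$ & $1,4,4$ & 15\\
8 & $q_1=q_2=q_3=0$ & $1,4,4$ & $2,2,2$ & 15\\ \hline
\end{tabular}
\end{table}

\emph{Rows 1--7 give at most seven curves.} Since $\sigma_\tau$ increases strictly with the level, we have the rule
\begin{equation}\label{eq:rule}
\text{a minimal coset has strictly larger $\mu$ than every coset of lower level.}
\end{equation}
In particular, two minimal cosets with equal $\mu$ have the same level.

Rows 1, 2 and 4 need no argument. In row 3 the three odd cosets have equal $\mu$, and in row 5 the three even cosets do. In either row some coset is therefore not minimal.

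In row 6,
\[
\mu(E_1)=q_0,\quad \mu(E_2)=\mu(E_3)=\frac{q_0+q_1}2,\quad \mu(O_1)=\frac{q_0+q_1}{\sqrt2},\quad \mu(O_2)=\mu(O_3)=\frac{q_0}{\sqrt2}.
\]
If $E_2$ and $E_3$ were both minimal, they would represent the two $3$-cycles and $E_1$ the identity. This violates \eqref{eq:rule}, since $\mu(E_1)>\mu(E_2)$. So one of them is not minimal, and eight curves would require all five other cosets to be minimal. Then $O_2,O_3$ have level $1$ and $O_1$ has level $3$, so $\mu(O_1)>\mu(E_1)$. Dividing by $\sqrt2$ gives $\mu(E_2)=\mu(E_3)>\mu(O_2)$, and also $\mu(E_1)>\mu(O_2)$. Whichever $E_i$ represents the identity, $O_2$ violates \eqref{eq:rule}.

In row 7 every even coset has $\mu=1/\sqrt2$, while $\mu(O_2)=\mu(O_3)=1/2$. Only the identity and $O_1$ can be minimal, giving at most three curves.

\emph{Row 8.} This row occurs exactly when $\rho_{\tau_0}=0$ for an even permutation $\tau_0$, that is, when $Ue_i=\pm Ve_{\tau_0(i)}$ for all $i$. The other even permutations have $\rho=2\pi/3$, and the odd ones have $\rho=\pi/2$. If $\tau_0$ is the identity, the curve is unique. If $\tau_0$ is a $3$-cycle, then \eqref{eq:rule} excludes $\tau_0^{-1}$ and $(13)$. The remaining candidates are as follows.
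\begin{center}
\begin{tabular}{c|cccc}
$\tau$ & id & $(12)$ & $(23)$ & $\tau_0$\\ \hline
$n_\tau$ & 4 & 2 & 2 & 1\\
$k\rho_\tau^2+\sigma_\tau$ & $4k\pi^2/9$ & $k\pi^2/4+\sigma_{(12)}$ & $k\pi^2/4+\sigma_{(23)}$ & $\sigma_{\tau_0}$
\end{tabular}
\end{center}
This proves the bound $9$ and part (iii).

Finally, as the $a_i$ and $b_i$ vary, the numbers $\sigma_{(12)},\sigma_{(23)},\sigma_{\tau_0}$ take all positive values with $\sigma_{\tau_0}>\sigma_{(12)}+\sigma_{(23)}$. The four-way tie lies in this open region, because $\frac49>\frac7{36}+\frac7{36}$. By perturbing it we can make any nonempty set of the four candidates the set of minimal permutations. The nonempty subsums of $4,2,2,1$ are $1,\dots,9$, which proves (ii). \qed

\section{Non-uniqueness of MSSR curves in high dimensions}\label{sec:large}

\begin{thm}\label{thm:large}
For every $k>0$, we have $N(p)\le2^pp!$ and
\[
\lim_{p\to\infty}\frac{\log N(p)}{\log p!}=1 .
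\]
\end{thm}

For the lower bound we construct a rotation with very many nearest signed permutations. Distinct eigenvalues would normally break these ties. We prevent this by perturbing the rotation so that the surviving permutations all have the same scaling term.

\begin{proof}
In \eqref{eq:top} there are $2^{p-1}p!$ matrices $P$, and each minimizer contributes one, two, or infinitely many curves. This gives the upper bound.

Fix an odd integer $r\ge3$. For large $p$ write $p=(r+12)n+6(r+1)+l$ with $0\le l<r+12$, and decompose $\R^p=\mathcal V'\oplus\mathcal V''$, where
\[
\mathcal V'=(\R^r\oplus\R^6\oplus\R^6)\otimes\R^n,\qquad \mathcal V''=(\R^6)^{r+1}\oplus\R^l .
\]
Call $e_i\otimes\R^n$, $1\le i\le r$, the $i$th \emph{block}. Let $\mathcal G$ be the group of matrices $P$ that act on the $i$th block by a signed permutation $P_i$, and on each remaining coordinate by a sign. Let $\mathcal S(R)$ be the set of minimizers of $c(RP)$ over $P\in\mathcal G$. Since $\mathcal G$ is finite,
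\begin{equation}\label{eq:usc}
\mathcal S(R')\subset\mathcal S(R)\quad\text{whenever $R'$ is close enough to $R$.}
\end{equation}

\emph{Step 1: a rotation with many nearest points.} Let $\psi=(1,\dots,1)^T/\sqrt6\in\R^6$ and $H=I-2\psi\psi^T$, so that $c(H)=\pi^2/2$. We claim that $c(H\Sigma)>c(H)$ for every diagonal sign matrix $\Sigma\ne I$. (Involutions that sign changes cannot shorten were introduced, for a different purpose, in \cite{GJS2}.)

Suppose $\Sigma$ has $j$ negative entries. Then $H\Sigma$ has eigenvalue $-1$ at least $j-1$ times, and for $j\le5$ it also rotates a plane through $2\arccos\sqrt{j/6}$. This proves the claim for $j\ge2$. For $j=1$ the angle is $\arccos(-2/3)$, which exceeds $\pi/\sqrt2$.

Let $Z$ be the cyclic shift $e_i\mapsto e_{i+1}$ of $\R^r$, and put
\[
R_0=\big((Z\oplus H\oplus H)\otimes I_n\big)\oplus H^{\oplus(r+1)}\oplus I_l\in SO(p).
\]
On the sum of the blocks, the eigenvalues of $R_0P$ are the $r$th roots of those of $P_r\cdots P_1$. The roots of $e^{i\theta}$ have arguments $(\theta+2\pi j)/r$ with $|j|\le(r-1)/2$, and their squares sum to $\theta^2/r$ plus a constant. Hence $\mathcal S(R_0)$ consists of those $P$ with $P_r\cdots P_1=I$ and all other signs positive. They all have determinant $1$.

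Parametrize these $P$ by $P_i=T_{i+1}T_i^{-1}$, with indices mod $r$, where $T_1=I$ and $T_2,\dots,T_r$ are arbitrary signed permutations. With $T=T_1\oplus\dots\oplus T_r\oplus I$ we have $R_0P=TR_0T^{-1}$.

\emph{Step 2: spreading a $(-1)$-eigenvector over the blocks.} For small $\eta>0$, let $W=e^{\eta\,e_1\wedge\psi}(Z\oplus H)$ on $\R^r\oplus\R^6$. Let $R_1$ be $R_0$ with $Z\oplus H$ replaced by $W$. Since $T_1=I$, we still have $R_1P=TR_1T^{-1}$. So $\mathcal S(R_1)=\mathcal S(R_0)$ by \eqref{eq:usc}.

As $r$ is odd, $-1$ is a simple eigenvalue of $Z\oplus H$. It remains a simple eigenvalue of $W$, because nonreal eigenvalues come in conjugate pairs. Let $f$ be a unit eigenvector for it. Coordinates $2,\dots,r$ of the equation $Wf=-f$ show that $f_i=(-1)^i\kappa$ for $1\le i\le r$ and some $\kappa$. If $\kappa=0$, the first coordinate gives $f\perp\psi$, and then $Wf=f$, a contradiction. So $\kappa\ne0$.

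Let $\psi'$ be the copy of $\psi$ in the second summand $\R^6$ in $\mathcal V'$, and let $z_0,\dots,z_r$ be its copies in $\mathcal V''$. Then
\[
\ker(R_1+I)=(f\otimes\R^n)\oplus(\psi'\otimes\R^n)\oplus\operatorname{span}(z_0,\dots,z_r).
\]

\emph{Step 3: vectors with many orthogonal rearrangements.} We choose $w_1,\dots,w_r\in\R^n$, each with distinct entries summing to zero, so as to make the following set large:
\[
\mathcal T=\{P\in\mathcal S(R_0):\ \text{every $T_i$ is unsigned, and the $T_i^{-1}w_i$ are pairwise orthogonal}\}.
\]
Let $\nu=n-r-1$ and $u=(2j-\nu-1)_{j=1}^\nu$. There are $(\nu!)^{r-1}$ tuples of $r$ rearrangements of $u$ whose first member is $u$. Their Gram matrices have integer entries of modulus at most $\nu^3$. Let $G$ be a most frequent one.

For large $\lambda$, choose $v_1,\dots,v_r$ in the zero-sum hyperplane of $\R^{r+1}$ with Gram matrix $\lambda I-G$. After a generic rotation of that hyperplane, the entries of each $v_i$ are distinct non-integers. Put $w_i=(u,v_i)$. Each tuple with Gram matrix $G$ then gives an element of $\mathcal T$, so
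\begin{equation}\label{eq:count}
|\mathcal T|\ge(\nu!)^{r-1}(2\nu^3+1)^{-r^2}.
\end{equation}

\emph{Step 4: forcing the nearest points into $\mathcal T$.} Let $\mathbf 1=(1,\dots,1)^T\in\R^n$, and put
\[
B=\sum_{i=1}^r(-1)^i\big[(e_i\otimes\mathbf 1)\wedge z_0+(e_i\otimes w_i)\wedge z_i\big],\qquad R_2=e^{\epsilon B}R_1 .
\]
For $P\in\mathcal S(R_1)$, the matrix $R_2P$ is conjugate by $T$ to $e^{\epsilon B_T}R_1$, where $B_T=T^{-1}BT$.

We apply first-order perturbation theory for semisimple eigenvalues \cite[Chapter II]{Kato}. An eigenvalue $e^{i\theta}$ of $R_1$ splits into eigenvalues $e^{i(\theta+\epsilon\omega+o(\epsilon))}$, where $i\omega$ runs over the eigenvalues of the compression of $B_T$ to the eigenspace. Each compression has trace zero, because $R_1$ preserves $\mathcal V'$ and $\mathcal V''$ while $B_T$ exchanges them. So eigenvalues other than $-1$ contribute nothing to $c$ at first order. Each eigenvalue issuing from $-1$ contributes $-\pi\epsilon|\omega|$.

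The compression of $B_T$ to $\ker(R_1+I)$ couples only $\operatorname{span}(z_0,\dots,z_r)$ and $f\otimes\R^n$. Up to sign, the coupling matrix is $\kappa M_T$, where $M_T$ has columns
\[
\textstyle\sum_iT_i^{-1}\mathbf 1,\quad T_1^{-1}w_1,\quad\dots,\quad T_r^{-1}w_r .
\]
Writing $\|\cdot\|_*$ for the sum of the singular values, we obtain, as $\epsilon\downarrow0$,
\[
c(R_2P)=c(R_1)-2\pi|\kappa|\,\epsilon\,\|M_T\|_*+o(\epsilon).
\]
By strict concavity of the square root, $\|M\|_*=\tr\sqrt{M^TM}$ is at most the sum of the column norms of $M$, with equality exactly when the columns are orthogonal. The first column of $M_T$ has norm at most $r\sqrt n$. Since $T_1=I$, equality holds exactly when all the $T_i$ are unsigned, and that column is then orthogonal to the others. Thus
\[
\|M_T\|_*\le r\sqrt n+\textstyle\sum_i|w_i|,\quad\text{with equality if and only if }P\in\mathcal T .
\]
With \eqref{eq:usc}, this gives $\mathcal S(R_2)\subset\mathcal T$ for small $\epsilon>0$.

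\emph{Step 5: removing the eigenvalue $-1$.} Choose $C'\in\so(12)$ and $C''\in\so(6r+6)$ with $e^{C'}=H\oplus H$ and $e^{C''}=H^{\oplus(r+1)}$. Let
\[
C=\big((0_r\oplus C')\otimes I_n\big)\oplus C''\oplus0_l,\qquad R_3=e^{tC}R_2 .
\]
Since $C$ commutes with $T$, the matrix $R_3P$ is conjugate to $e^{tC}e^{\epsilon B_T}R_1$. At $t=1$ the latter is close to $(Z\otimes I_n)\oplus I$, provided $\eta$ and $\epsilon$ were taken small. So the analytic function $t\mapsto\det(I+R_3P)$ is not identically zero. Fix a small $t>0$ such that it is nonzero for all $P\in\mathcal T$, and such that $\mathcal S(R_3)\subset\mathcal T$.

Take two elements of $\mathcal T$, with parameters $T$ and $T'$. By orthogonality, some $O\in O(n)$ fixes $\mathbf 1$ and sends each $T_i^{-1}w_i$ to $(T_i')^{-1}w_i$. The matrix $(I\otimes O)\oplus I$ commutes with $R_1$ and $C$, and conjugates $B_T$ to $B_{T'}$. So the matrices $R_3P$, $P\in\mathcal T$, are all conjugate. Therefore $\mathcal S(R_3)=\mathcal T$.

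\emph{Step 6: choosing the eigenvalues.} Let $\xi^0\in\R^p$ be constant on each block, with no other equalities among its entries. Let $\xi$ equal $w_i$, and $\xi'$ equal $w_{i+1}$, on the $i$th block, and let both vanish off the blocks. In \eqref{eq:top} take
\[
U=I,\qquad V=R_3,\qquad (x_j)=\Lambda\xi^0+\delta\xi,\qquad (y_j)=\Lambda\xi^0+\delta\xi' .
\]
For large $\Lambda$ and $\delta=0$, the expression in braces in \eqref{eq:top} is minimized exactly on $\mathcal T$. For small $\delta>0$ its minimizers therefore lie in $\mathcal T$, and $X,Y$ lie in the top stratum. On $\mathcal T$ the scaling term is
\[
\delta^2\sum_i|P_iw_i-w_{i+1}|^2=\delta^2\sum_i|T_i^{-1}w_i-T_{i+1}^{-1}w_{i+1}|^2=2\delta^2\sum_i|w_i|^2,
\]
which does not depend on $P$. So the set of minimizers is exactly $\mathcal T$. By Step 5 each minimizer contributes one curve, and $|\M(X,Y)|=|\mathcal T|$.

Since $n\sim p/(r+12)$, inequality \eqref{eq:count} yields
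\[
\liminf_{p\to\infty}\frac{\log N(p)}{\log p!}\ge\frac{r-1}{r+12}.
\]
Letting $r\to\infty$ completes the proof.
\end{proof}

\end{document}
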